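\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\GG}{{\mathcal G}}

\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Monotone systems with measure data]{Monotone semilinear systems with Dirichlet operators and measure data: the sharp form of the Brezis--Strauss theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system $-Au+g(u)=\mu$, where $A$ generates a symmetric Markov semigroup, $g:\BR^k\to\BR^k$ is continuous and monotone, and $\mu$ is a vector measure. With no further assumption on $g$, we prove that $g(u)$ is controlled by the mass of $\mu$ in the Lorentz space $L^{1,2}$, and we find the best constant. We deduce that a solution exists for every datum in $L(\log L)^{1/2}$. The exponents $2$ and $1/2$ are optimal. In particular, there are a smooth convex function $W$ on $\BR^2$ and $f\in L^1$ for which the Dirichlet problem for $-\Delta u+\nabla W(u)=f$ has no solution. For gradient systems, every diffuse measure nevertheless admits a solution if the integral of $g(u)$ is taken as a principal value.
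\end{abstract}

\maketitle

\section{Introduction}

{\bf Statement of the problem}. Let $m$ be a finite measure with full support on a locally compact separable metric space $E$, and let $A$ be the self-adjoint operator associated with a regular symmetric Dirichlet form on $L^2(E;m)$. We assume that the semigroup $(T_t)$ of $A$ has transition densities and that the Green operator $R=\int_0^\infty T_t\,dt$ satisfies $\sup R1<\infty$. This covers the Laplacian, uniformly elliptic divergence form operators and the fractional Laplacian on any bounded open set, with zero Dirichlet conditions.

Let $g:\BR^k\to\BR^k$ be continuous and monotone:
\begin{equation}\label{mon}
(g(y)-g(y'))\cdot(y-y')\ge0,\quad y,y'\in\BR^k,\qquad g(0)=0.
\end{equation}
The basic example is $g=\nabla W$, where $W$ is convex, of class $C^1$ and minimal at the origin. We then say that $g$ is a \emph{gradient}. Given a finite $\BR^k$-valued Borel measure $\mu$ on $E$, we study the system
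\begin{equation}\label{sys}
-Au+g(u)=\mu .
\end{equation}
A \emph{solution} is a function $u\in L^1(E;\BR^k)$ such that $g(u)\in L^1(E;\BR^k)$ and
\[
u+Rg(u)=R\mu\quad m\text{-a.e.}
\]
For the Laplacian in a smooth domain this is the usual weak solution of \cite{BMP}. We write $\|\mu\|=|\mu|(E)$, where $|\mu|$ is the variation of $\mu$ with respect to the Euclidean norm. The set of \emph{good measures}, those for which a solution exists, is denoted by $\GG(g)$.

For $k=1$, the theory of \eqref{sys} starts from the estimate of Brezis and Strauss \cite{BS},
\begin{equation}\label{BS}
\int_E|g(u)|\,dm\le\|\mu\|,
\end{equation}
and from the accompanying fact that every $L^1$ function is a good measure. The theory of reduced measures in \cite{BMP,K16,K21} is built on these two results.

For $k\ge2$, Kato's inequality still gives uniqueness, but it bounds only the radial component $g(u)\cdot u/|u|$. The vector $g(u)$ may be almost orthogonal to $u$, even when $g$ is a gradient. Thus two basic questions arise. Is \eqref{sys} solvable for all $L^1$ data? If it is not, what takes the place of \eqref{BS}? We answer both.

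\medskip
{\bf Main results}. Inequality \eqref{BS} says that the integral of $|g(u(x))|\,|g(u(x'))|$ over $E\times E$ is at most $\|\mu\|^2$. Our first result states that this remains true for systems if the product is replaced by the square of the smaller factor.

\begin{mainthm}\label{T1}
If $u$ is a solution to \eqref{sys}, then
\begin{equation}\label{main}
\int_E\int_E\min\big\{|g(u(x))|,|g(u(x'))|\big\}^2\,m(dx)\,m(dx')\le\|\mu\|^2 .
\end{equation}
The constant $1$ on the right-hand side is the best possible.
\end{mainthm}

Let $v^*$ be the non-increasing rearrangement of $v=|g(u)|$. The left-hand side of \eqref{main} equals
\begin{equation}\label{lor}
\int_0^\infty m(v^2>z)^2\,dz=2\int_0^\infty t\,v^*(t)^2\,dt=2\|v\|_{L^{1,2}}^2 ,
\end{equation}
where $\|v\|_{L^{1,r}}^r=\int_0^\infty(t\,v^*(t))^r\,dt/t$. Recall that $L^1=L^{1,1}\subset L^{1,2}\subset L^{1,\infty}$. The estimate does not depend on $A$, $g$ or $k$. A refinement of it gives the following existence theorem.

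\begin{mainthm}\label{T2}
Suppose that $\mu=f\cdot m$ and $\int_E|f|\log^{1/2}(e+|f|)\,dm<\infty$. Then \eqref{sys} has a unique solution $u$, and with an absolute constant $C$,
\[
\int_E|g(u)|\,dm\le m(E)+C\int_E|f|\log^{1/2}(e+|f|)\,dm .
\]
If $f\in L^q$ with $1<q\le2$, then $\|g(u)\|_{L^q}\le q(2q-2)^{-1/2}\|f\|_{L^q}$.
\end{mainthm}

For rougher data we need a wider notion. We call $u$ a \emph{limit solution} to \eqref{sys} if it is the $L^1$ limit of solutions with data $\mu_n$ such that $\|\mu_n-\mu\|\to0$. A measure is \emph{diffuse} if it does not charge sets of zero capacity.

\begin{mainthm}\label{T3}
For every diffuse measure $\mu$ there is a unique limit solution $u$ to \eqref{sys}. It satisfies \eqref{main}, and it coincides with the solution whenever the latter exists. If $g$ is a gradient, then
\begin{equation}\label{pv}
u+\lim_{\lambda\to\infty}R\big(g(u)\mathbf 1_{\{|g(u)|\le\lambda\}}\big)=R\mu,
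\end{equation}
where the limit exists in $L^1(E;\BR^k)$.
\end{mainthm}

The last theorem shows that none of the exponents above can be improved, even for the Laplacian and a smooth gradient with two components.

\begin{mainthm}\label{T4}
Let $A$ be the Dirichlet Laplacian on a bounded open set $\Omega\subset\BR^N$, $N\ge2$, and let $0<a<1/2$. There exist a convex $W\in C^\infty(\BR^2)$ vanishing near the origin and $f:\Omega\to\BR^2$ satisfying
\[
\int_\Omega|f|\log^\alpha(e+|f|)\,dx<\infty,\qquad0\le\alpha<a,
\]
such that the following holds for $g=\nabla W$ and $\mu=f\,dx$.
\begin{enumerate}
\item The system \eqref{sys} has no solution.
\item Its limit solution $u$ satisfies $g(u)\notin L^{1,r}$ for $1\le r\le2/(1+2a)$.
\item If $N\ge3$, then $|g(y)|\le C_p|y|^p$ for every $p>N/(N-2)$.
\end{enumerate}
\end{mainthm}

Taking $a$ close to $1/2$ shows that the power of the logarithm in Theorem \ref{T2} is optimal. Taking $a$ close to $0$ shows that $L^{1,2}$ in Theorem \ref{T1} cannot be replaced by $L^{1,r}$ with $r<2$. The exponent $N/(N-2)$ in (3) is also optimal, since for smaller powers the integrability of $g(u)$ follows from the bound $|u|\le R|\mu|$.

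The proofs of Theorems \ref{T1}--\ref{T3} rest on one construction. We test \eqref{sys} with $\chi(u)$, where $\chi$ is a bounded monotone vector field adapted to $g$. It is obtained by repeating two operations: adding a small multiple of $g$, and truncating in a way that preserves monotonicity. The gain in $\chi\cdot g$ is paid for by an increase of $\sup|\chi|^2$ rather than of $\sup|\chi|$, and this is the origin of the exponent $2$.

\medskip
{\bf Comments on the related literature}. Our starting point is Klimsiak's paper \cite{K21} on scalar equations with Dirichlet operators. It is shown there, extending \cite{BMP,K16}, that $\GG(g)$ is closed, contains all diffuse measures and admits a metric projection. Corollary \ref{cor} below shows that all three properties fail for systems. For diffuse data in the scalar case see also \cite{KR}.

The extension to systems is among the directions proposed by Brezis, Marcus and Ponce in \cite[Section 9]{BMP}. To our knowledge, solvability for all $L^1$ data has remained open even for $A=\Delta$ and $g=\nabla W$. The closest earlier work is \cite{K15}, where systems with the Laplacian and diffuse data are solved in a probabilistic sense. Integrability of the nonlinear term is obtained there under a uniform angle condition of the type $g(y)\cdot y\ge c|g(y)||y|$. Related results for backward stochastic equations are in \cite{BDHPS}, and a particular system of Chern--Simons type is treated in \cite{LPY}. Without an angle condition, the classical estimate for $g(u)$ is the one in $L^2$ (see \cite[Chapter II]{Br}).

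Inequality \eqref{main} has an ancestor in Brezis' estimate $2\int_0^\infty t|u'|^2\,dt\le|u(0)|^2$ for gradient flows of convex functions \cite[Chapter III]{Br}, as we explain in Remark \ref{flow}. For gradients, our truncation is the well-known Lipschitz regularization by infimal convolution. The spaces $L^{1,2}$ and $L(\log L)^{1/2}$ also occur as endpoints for Marcinkiewicz multipliers \cite{ST,TW}, and the principal value in \eqref{pv} is of the kind used for conjugate functions \cite{Ti}. We use none of these results. Theorem \ref{T1} applies to all finite measures, but we do not characterize the non-diffuse measures for which a system is solvable.

\section{Notation, standing assumptions and basic inequalities}

Throughout the paper $g$ is continuous and satisfies \eqref{mon}. We write $L^q$ for $L^q(E;m)$, with scalar or vector values, and $\MM$ for the space of finite $\BR^k$-valued Borel measures on $E$.

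We assume that $T_t$ has a non-negative symmetric Borel kernel $p_t(x,x')$ which satisfies the Chapman--Kolmogorov equation and $T_t1\le1$ everywhere, and that $c_E:=\sup_ER1<\infty$. For $\mu\in\MM$ put $T_t\mu=\int_Ep_t(\cdot,x')\,\mu(dx')$ and $R\mu=\int_0^\infty T_t\mu\,dt$. Then
\[
\|T_t\mu\|_{L^1}\le\|\mu\|,\qquad\|R\mu\|_{L^1}\le c_E\|\mu\|,\qquad RT_t|\mu|=T_tR|\mu|\le R|\mu| .
\]
The semigroup is strongly continuous on $L^1$. Hence, for $\sigma\in L^1$,
\begin{equation}\label{gen}
s^{-1}(I-T_s)R\sigma=s^{-1}R(I-T_s)\sigma\to\sigma\quad\text{in }L^1\text{ as }s\searrow0 .
\end{equation}

A \emph{test field} is a bounded, continuous, monotone map $\chi:\BR^k\to\BR^k$ with $\chi(0)=0$. If it is a gradient, we write $\chi=\nabla\Phi$ with $\Phi$ convex and $\Phi(0)=0$. In that case $\Phi\ge0$.

\begin{lemma}\label{test1}
Let $\sigma\in L^1$, $w=R\sigma$, and let $\chi$ be a test field. Then $\int_E\chi(w)\cdot\sigma\,dm\ge0$. If $\chi=\nabla\Phi$, then $\Phi(w)\le R(\chi(w)\cdot\sigma)$ a.e.
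\end{lemma}

\begin{proof}
By the symmetry of $p_s$,
\begin{align*}
\int_E&\chi(w)\cdot(w-T_sw)\,dm=\int_E\chi(w)\cdot w\,(1-T_s1)\,dm\\
&+\frac12\int_E\int_E\big(\chi(w(x))-\chi(w(x'))\big)\cdot\big(w(x)-w(x')\big)\,p_s(x,x')\,m(dx)\,m(dx').
\end{align*}
Both terms on the right are non-negative. Dividing by $s$ and using \eqref{gen} gives the first assertion. If $\chi=\nabla\Phi$, then Jensen's inequality and convexity give
\[
\Phi(w)-T_s\Phi(w)\le\Phi(w)-\Phi(T_sw)\le\chi(w)\cdot(w-T_sw).
\]
Divide by $s$, apply $R$ and use \eqref{gen} on both sides.
\end{proof}

\begin{lemma}\label{test2}
Let $w=R\mu-Rb$ with $\mu\in\MM$ and $b\in L^1$. For a test field $\chi$ put
\[
J(\chi)=\sup_{t>0}\int_E|\chi(T_tw)|\,T_t|\mu|\,dm\le\|\mu\|\sup|\chi| .
\]
\begin{enumerate}
\item We have $\int_E\chi(w)\cdot b\,dm\le J(\chi)$.
\item If $\chi=\nabla\Phi$, then $\Phi(w)+R(\chi(w)\cdot b)\le\sup|\chi|\,R|\mu|$ a.e., and
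\[
\big\|\big(R(\chi(w)\cdot b)\big)^+\big\|_{L^1}\le c_EJ(\chi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{test1} to $\sigma=T_t\mu-T_tb$, whose potential is $T_tw$. We get
\[
\int_E\chi(T_tw)\cdot T_tb\,dm\le J(\chi),
\]
and in the gradient case
\[
\Phi(T_tw)+R\big(\chi(T_tw)\cdot T_tb\big)\le R\big(|\chi(T_tw)|\,T_t|\mu|\big).
\]
The last right-hand side is at most $\sup|\chi|\,R|\mu|$, and its $L^1$ norm is at most $c_EJ(\chi)$. As $t\searrow0$, we have $T_tw\to w$ and $\chi(T_tw)\cdot T_tb\to\chi(w)\cdot b$ in $L^1$. This proves both assertions.
\end{proof}

The next result is the usual consequence of Kato's inequality.

\begin{proposition}\label{kato}
If $u,u'$ are solutions to \eqref{sys} with data $\mu,\mu'$, then $|u-u'|\le R|\mu-\mu'|$ a.e. In particular, $|u|\le R|\mu|$ a.e.\ and $\|u-u'\|_{L^1}\le c_E\|\mu-\mu'\|$.
\end{proposition}

\begin{proof}
Use Lemma \ref{test2}(2) with $w=u-u'$, $b=g(u)-g(u')$ and $\Phi(y)=(|y|^2+\varepsilon^2)^{1/2}-\varepsilon$. By \eqref{mon}, $\nabla\Phi(w)\cdot b\ge0$. Let $\varepsilon\searrow0$.
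\end{proof}

It follows that every measure in the closure of $\GG(g)$ has exactly one limit solution, and that this is the solution if the measure is good.

\section{Truncation of monotone maps and construction of test fields}

The radial truncation $M\min\{1,L/|M|\}$ of a monotone map $M$ need not be monotone. We use the following substitute.

\begin{lemma}\label{trunc}
Let $M:\BR^k\to\BR^k$ be continuous and monotone, and let $L>|M(0)|$. There is a continuous monotone map $[M]_L:\BR^k\to\BR^k$ such that, for every $y\in\BR^k$ and $p=[M]_L(y)$,
\begin{enumerate}
\item[(i)] if $|M(y)|\le L$, then $p=M(y)$;
\item[(ii)] if $|M(y)|>L$, then $|p|=L$ and $p=M(y-\tau p)$ for some $\tau>0$.
\end{enumerate}
In case {\rm(ii)}, $M(y)\cdot p\ge L^2$. If $M$ is the gradient of a convex function, then so is $[M]_L$.
\end{lemma}

\begin{proof}
Let $B$ be the closed ball of radius $L$ centered at $0$, and let $N_B$ be its normal cone. Thus $N_B(p)=\{0\}$ for $|p|<L$, and $N_B(p)=\{\tau p:\tau\ge0\}$ for $|p|=L$. The operators $M^{-1}$ and $N_B$ are maximal monotone, and $M(0)$ belongs to the domain of the first and to the interior of the domain of the second. By Rockafellar's theorem \cite{Ro}, $M^{-1}+N_B$ is maximal monotone. Its domain is bounded, so it is surjective \cite[Chapter II]{Br}. Hence for each $y$ there are $p\in B$ and $\tau\ge0$ such that
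\[
p=M(y-\tau p),\qquad\tau=0\ \text{ if }|p|<L .
\]

Let $(p',\tau')$ be another such pair. The monotonicity of $M$ gives
\[
\tau\,p\cdot(p-p')+\tau'\,p'\cdot(p'-p)\le0 .
\]
Suppose that $p\ne p'$. Each of the two terms is then strictly positive unless its coefficient vanishes. So $\tau=\tau'=0$ and $p=M(y)=p'$, a contradiction.

Therefore $[M]_L:=(M^{-1}+N_B)^{-1}$ is single-valued and everywhere defined. It is monotone, bounded and has a closed graph, so it is continuous. Properties (i) and (ii) follow from the uniqueness of $p$. In case (ii), $(M(y)-p)\cdot\tau p\ge0$, which gives $M(y)\cdot p\ge L^2$.

Finally, if $M=\nabla\Psi$, then by maximality $M^{-1}+N_B$ is the subdifferential of the sum of $\Psi^*$ and the convex indicator function of $B$. Its inverse is the subdifferential of the conjugate function.
\end{proof}

The following proposition is the key step of the paper.

\begin{proposition}\label{key}
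Let $h:(0,\infty)\to[0,\infty)$ be non-increasing, bounded and equal to zero for large arguments. Let $\kappa>0$ and $h_\kappa=\kappa\lfloor h/\kappa\rfloor$. There is a test field $\chi$ such that for all $y\in\BR^k$,
\begin{align}
\chi(y)\cdot g(y)&\ge\int_0^{|g(y)|^2}h_\kappa\,dz,\label{ka}\\
|\chi(y)|^2&\le\int_0^\infty h(h+\kappa)\,dz,\label{kb}\\
|\chi(y)|^2&\le2\int_0^{|g(y)|^2}h(h+\kappa)\,dz.\label{kc}
\end{align}
If $g$ is a gradient, then so is $\chi$.
\end{proposition}

\begin{proof}
If $h_\kappa=0$, take $\chi=0$. Otherwise $h_\kappa=\kappa\sum_{i=1}^n\mathbf 1_{(0,z_i)}$ a.e., where $0<z_1\le\dots\le z_n$. For $0\le j\le n$ put
\[
h_j=\kappa\sum_{i\le j}\mathbf 1_{(0,z_i)},\qquad\Theta_j=\int_0^\infty h_j\,dz,\qquad L_j^2=\int_0^\infty h_j(h_j+\kappa)\,dz .
\]
On $(0,z_j)$ we have $h_j=h_{j-1}+\kappa$, and elsewhere both functions vanish. Hence
\begin{equation}\label{pyth}
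L_j^2-L_{j-1}^2=2\kappa\Theta_j .
\end{equation}
Define test fields by
\[
\chi_0=0,\qquad\chi_j=[\chi_{j-1}+\kappa g]_{L_j},\quad1\le j\le n,
\]
and let $\chi=\chi_n$. We have $|\chi_j|\le L_j$, which proves \eqref{kb}. By Lemma \ref{trunc}, all $\chi_j$ are gradients if $g$ is.

{\bf Step 1}. We show by induction on $j$ that
\begin{equation}\label{ind}
\chi_j(y)\cdot g(y)\ge\int_0^{|g(y)|^2}h_j\,dz,\qquad y\in\BR^k .
\end{equation}
This is trivial for $j=0$. Let $j\ge1$ and $p=\chi_j(y)$. In case (i) of Lemma \ref{trunc},
\[
p\cdot g(y)=\chi_{j-1}(y)\cdot g(y)+\kappa|g(y)|^2\ge\int_0^{|g(y)|^2}(h_{j-1}+\kappa)\,dz,
\]
and \eqref{ind} follows. In case (ii) we have $|p|=L_j$ and $p=\chi_{j-1}(y')+\kappa g(y')$, where $y'=y-\tau p$ and $\tau>0$. Consequently,
\[
L_{j-1}^2\ge|\chi_{j-1}(y')|^2=|p-\kappa g(y')|^2\ge L_j^2-2\kappa\,p\cdot g(y').
\]
By \eqref{pyth}, $p\cdot g(y')\ge\Theta_j$. Since $y-y'$ is a positive multiple of $p$, the monotonicity of $g$ gives
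\[
p\cdot g(y)\ge p\cdot g(y')\ge\Theta_j .
\]
This proves \eqref{ind}, and hence \eqref{ka}.

{\bf Step 2}. Fix $y$, put $v=|g(y)|$, and let $j$ be the number of indices $i$ with $z_i\le v^2$. Truncation does not increase the norm, so $|\chi_i(y)|\le|\chi_{i-1}(y)|+\kappa v$ for all $i$. Therefore $|\chi(y)|\le L_j+(n-j)\kappa v$. The function $h_j$ vanishes outside $(0,v^2)$, and $h_\kappa=h_j+(n-j)\kappa$ a.e.\ on this interval. Thus
\[
|\chi(y)|^2\le2\int_0^{v^2}\big(h_j(h_j+\kappa)+(n-j)^2\kappa^2\big)\,dz\le2\int_0^{v^2}h_\kappa(h_\kappa+\kappa)\,dz,
\]
which gives \eqref{kc}.
\end{proof}

\section{A priori estimates}

\begin{proposition}\label{est}
Let $u$ be a solution to \eqref{sys} and $v=|g(u)|$. Let $h:(0,\infty)\to[0,\infty)$ be non-increasing, and put $H(s)=\int_0^sh\,dz$.
\begin{enumerate}
\item We have $\int_EH(v^2)\,dm\le\|h\|_{L^2(0,\infty)}\|\mu\|$.
\item If $\mu=f\cdot m$, then
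\[
\int_EH(v^2)\,dm\le\sqrt2\int_E|f|\Big(\int_0^{v^2}h^2\,dz\Big)^{1/2}dm .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $h$ is bounded and vanishes for large arguments. Let $\chi$ be the field from Proposition \ref{key}. By Lemma \ref{test2}(1),
\[
\int_E\chi(u)\cdot g(u)\,dm\le\|\mu\|\sup|\chi| .
\]
If $\mu=f\cdot m$, then Lemma \ref{test1} gives
\[
\int_E\chi(u)\cdot g(u)\,dm\le\int_E|f|\,|\chi(u)|\,dm .
\]
Insert \eqref{ka}--\eqref{kc} and let $\kappa\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $h(z)=m(v^2>z)\mathbf 1_{(0,n)}(z)$. This function is bounded and non-increasing. By Fubini's theorem,
\[
\int_EH(v^2)\,dm=\int_0^\infty h(z)\,m(v^2>z)\,dz=\|h\|_{L^2(0,\infty)}^2 .
\]
Proposition \ref{est}(1) now gives $\|h\|_{L^2(0,\infty)}\le\|\mu\|$. Letting $n\to\infty$ and using \eqref{lor}, we obtain \eqref{main}.

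To see that the constant is optimal, take $k=1$, $\mu=m$ and $g(y)=ny$. Then $g(u)=n(n-A)^{-1}1\to1$ in $L^2$ as $n\to\infty$. Hence the left-hand side of \eqref{main} tends to $m(E)^2=\|\mu\|^2$.
\end{proof}

We next estimate the tails of $g(u)$. Put $\ell(s)=s$ for $0\le s\le1$ and $\ell(s)=(1+2\log s)^{1/2}$ for $s>1$.

\begin{proposition}\label{tail}
There is an absolute constant $C$ such that every solution $u$ to \eqref{sys} with $\mu=f\cdot m$ satisfies
\[
\int_{\{|g(u)|>\lambda\}}|g(u)|\,dm\le C\int_E|f|\,\ell(|f|/\lambda)\,dm,\qquad\lambda>0 .
\]
\end{proposition}

\begin{proof}
Let $Y(s)=\min\{s,s^2\}$ and $h(z)=\max\{z,\lambda^2\}^{-1/2}$. Then $H(v^2)\ge\lambda Y(v/\lambda)$ and $\int_0^{v^2}h^2\,dz=\ell(v/\lambda)^2$. By Proposition \ref{est}(2),
\begin{equation}\label{Y}
\lambda\int_EY(v/\lambda)\,dm\le\sqrt2\int_E|f|\,\ell(v/\lambda)\,dm .
\end{equation}
We claim that
\begin{equation}\label{young}
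\sqrt2\,t\,\ell(s)\le\tfrac12Y(s)+Ct\,\ell(t),\qquad s,t\ge0 .
\end{equation}
We may assume that $\sqrt2\,t\,\ell(s)>Y(s)/2$. If $s\le1$, then $s<3t$, so $\ell(s)\le3\ell(t)$. If $s>1$, then the inequality $\ell(s)\le\sqrt{2s}$ gives $s<16t^2$. Hence $t>1/4$ and $\ell(s)\le\ell(16t^2)\le C\ell(t)$. This proves the claim.

Apply \eqref{young} with $s=v/\lambda$ and $t=|f|/\lambda$. The left-hand side of \eqref{Y} is finite because $v\in L^1$, so the term containing $Y$ can be absorbed. Since $\lambda Y(v/\lambda)=v$ on $\{v>\lambda\}$, the result follows.
\end{proof}

\begin{remark}\label{flow}
For gradients, the argument also applies to evolution equations. Let $u$ be an absolutely continuous solution to $u'+g(u)=f$ on $(0,T)$, and let $\chi=\nabla\Phi$ be the field from Proposition \ref{key}. Integrating $(\Phi(u))'$, we get
\[
\int_0^T\chi(u)\cdot g(u)\,dt\le\sup|\chi|\Big(|u(0)|+\int_0^T|f|\,dt\Big).
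\]
Hence \eqref{main} holds with Lebesgue measure on $(0,T)$ in place of $m$ and with $|u(0)|+\|f\|_{L^1}$ in place of $\|\mu\|$. For $f=0$ the function $|u'|$ is non-increasing, and by \eqref{lor} we recover Brezis' inequality quoted in the introduction.
\end{remark}

\section{Existence of solutions and of limit solutions}

\begin{lemma}\label{bdd}
If $\mu\in\MM$ and $R|\mu|\in L^\infty$, then \eqref{sys} has a bounded solution.
\end{lemma}

\begin{proof}
Choose $L>\max\{|g(y)|:|y|\le\|R|\mu|\|_{L^\infty}\}$. The map $w\mapsto[g]_L(w+R\mu)$ is monotone and continuous on $L^2$. The operator $-A$ is maximal monotone on $L^2$, and it is coercive because $\|R\|_{L^2\to L^2}\le c_E$. The sum of the two is therefore surjective \cite[Chapter II]{Br}, and there is $w\in D(A)$ with
\[
-Aw+[g]_L(w+R\mu)=0 .
\]
The function $u=w+R\mu$ solves \eqref{sys} with $[g]_L$ in place of $g$. By Proposition \ref{kato}, $|u|\le R|\mu|$ a.e. Hence $[g]_L(u)=g(u)$.
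\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u_n$ be the bounded solution with datum $f_n=f\mathbf 1_{\{|f|\le n\}}$. By Proposition \ref{kato}, $(u_n)$ converges in $L^1$ to some $u$. By Proposition \ref{tail},
\[
\sup_n\int_{\{|g(u_n)|>\lambda\}}|g(u_n)|\,dm\le C\int_E|f|\,\ell(|f|/\lambda)\,dm .
\]
The right-hand side tends to zero as $\lambda\to\infty$, by dominated convergence. Thus the sequence $(g(u_n))$ is uniformly integrable, and so it converges to $g(u)$ in $L^1$. Hence $u$ is a solution, and it is unique by Proposition \ref{kato}. The first estimate follows from Proposition \ref{tail} with $\lambda=1$.

Now let $f\in L^q$ with $1<q\le2$. Proposition \ref{est}(2) with $h(z)=z^{q/2-1}$ gives
\[
\frac2q\int_E|g(u_n)|^q\,dm\le\Big(\frac2{q-1}\Big)^{1/2}\int_E|f|\,|g(u_n)|^{q-1}\,dm .
\]
Since $g(u_n)$ is bounded, the second estimate follows from H\"older's inequality and Fatou's lemma.
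\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
{\bf Step 1}. By \cite[Theorem 2.2.4]{FOT}, there is an increasing sequence of compact sets $F_n$ with $|\mu|(E\setminus F_n)\to0$ such that, for $\mu_n=\mathbf 1_{F_n}\cdot\mu$, the $1$-potential $R_1|\mu_n|$ belongs to $L^\infty$. Then $R|\mu_n|=R_1|\mu_n|+RR_1|\mu_n|\in L^\infty$. By Lemma \ref{bdd}, there is a solution $u_n$ with datum $\mu_n$.

By Proposition \ref{kato}, $(u_n)$ converges in $L^1$ to the unique limit solution $u$, which is the solution if one exists. Theorem \ref{T1} and Fatou's lemma give \eqref{main}. In the rest of the proof $g$ is a gradient.

{\bf Step 2}. For $K>0$ put
\[
\omega(K)=\sup_{t>0}\int_{\{R|\mu|>K\}}T_t|\mu|\,dm,\qquad\Gamma(K)=\max_{|y|\le K}|g(y)| .
\]
For every $n$ and $t$, Chebyshev's inequality and symmetry give
\[
\int_{\{R|\mu|>K\}}T_t|\mu|\,dm\le\|\mu-\mu_n\|+\frac1K\int_ET_tR|\mu_n|\,d|\mu|\le\|\mu-\mu_n\|+\frac{\|\mu\|}K\|R|\mu_n|\|_{L^\infty}.
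\]
Hence $\omega(K)\to0$ as $K\to\infty$.

Fix $K$ and $\lambda>\Gamma(K)$, and set $\delta=\|\mu\|\Gamma(K)/\lambda+3\omega(K)$. For a unit vector $e\in\BR^k$ consider the test fields
\[
\chi_0=[g/\lambda]_1,\qquad\chi_e=[e+g/\lambda]_2-e .
\]
They are gradients, they are bounded by $3$, and they equal $g/\lambda$ on $\{|y|\le K\}$. We apply Lemma \ref{test2} to $u_n=R\mu_n-Rg(u_n)$. Since $|T_tu_n|\le R|\mu|$ a.e., we have $J(\chi_0)\le\delta$ and $J(\chi_e)\le\delta$. By Lemma \ref{trunc}, $\chi_0\cdot g\ge\lambda\mathbf 1_{\{|g|>\lambda\}}$. Therefore
\begin{equation}\label{two}
\lambda\,m(|g(u_n)|>\lambda)\le\delta,\qquad\big\|\big(R(\chi_e(u_n)\cdot g(u_n))\big)^+\big\|_{L^1}\le c_E\delta .
\end{equation}

{\bf Step 3}. Let $g_\lambda=g\min\{1,\lambda/|g|\}$. We claim that on $\BR^k$,
\begin{equation}\label{low}
\chi_e\cdot g\ge-e\cdot(g-g_\lambda)-2\lambda\mathbf 1_{\{|g|>\lambda\}} .
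\end{equation}
Where $|e+g/\lambda|\le2$, the left-hand side equals $|g|^2/\lambda\ge0$. There $|g|\le3\lambda$, so the right-hand side is non-positive. Where $|e+g/\lambda|>2$, we have $|g|>\lambda$, and $p=\chi_e+e$ satisfies $|p|=2$ and $(e+g/\lambda)\cdot p\ge4$. Hence $p\cdot g\ge0$, and
\[
\chi_e\cdot g\ge-e\cdot g\ge-e\cdot(g-g_\lambda)-\lambda .
\]
This proves \eqref{low}.

By \eqref{two} and \eqref{low}, the positive part of $-e\cdot R\big((g-g_\lambda)(u_n)\big)$ has $L^1$ norm at most $3c_E\delta$. Letting $e$ run over the coordinate vectors and their negatives, we obtain
\[
\|u_n+Rg_\lambda(u_n)-R\mu_n\|_{L^1}=\big\|R\big((g-g_\lambda)(u_n)\big)\big\|_{L^1}\le6kc_E\delta .
\]
Since $g_\lambda$ is bounded and continuous, we may let $n\to\infty$. By Fatou's lemma we also have $\lambda\,m(|g(u)|>\lambda)\le\delta$. Consequently,
\[
\big\|u+R\big(g(u)\mathbf 1_{\{|g(u)|\le\lambda\}}\big)-R\mu\big\|_{L^1}\le7kc_E\delta .
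\]
Letting first $\lambda\to\infty$ and then $K\to\infty$ gives \eqref{pv}.
\end{proof}

\section{Non-existence and optimality of the exponents}

In the example below $u$ is radial. Its flux through the sphere of radius $2^{-j}$ makes an angle of about $j^{-1/2}$ with a fixed axis, alternately on the two sides of it. The turning of the flux is produced by $g(u)$, while the datum only has to compensate for a term of second order in the angle.

\begin{proof}[Proof of Theorem \ref{T4}]
After a translation and a dilation we may assume that $\Omega$ contains the closed unit ball. We write $y=(y^{(1)},y^{(2)})$ for $y\in\BR^2$. For $j\ge0$ put
\[
r_j=2^{-j},\qquad B_j=B(0,r_j),\qquad S_j=B_j\setminus B_{j+1} .
\]
The constants $c,C>0$ do not depend on $j$.

{\bf Step 1}. \emph{The function $u$.} Let $P_0=0$ and
\[
P_j=j^{-a}\big((-1)^jj^{-1/2},\,1\big),\qquad j\ge1 .
\]
Let $P:(0,1]\to\BR^2$ satisfy $P(r_j)=P_j$ and be an affine function of $r^N$ on each interval $[r_{j+1},r_j]$. Denote by $\omega_N$ the area of the unit sphere, and define
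\[
\gamma(r)=\int_r^1\frac{P(s)}{\omega_Ns^{N-1}}\,ds\quad(0<r\le1),\qquad\gamma(r)=0\quad(r>1),\qquad u(x)=\gamma(|x|).
\]
Then $u$ is locally of class $C^{1,1}$ away from the origin, and
\[
-\Delta u=\sigma_j:=\frac{P_j-P_{j+1}}{|S_j|}\quad\text{in }S_j .
\]

The function $\gamma^{(2)}$ is strictly decreasing on $(0,1]$. On $[r_{i+1},r_i]$ it changes by an amount comparable to $2^{i(N-2)}(i+1)^{-a}$. On the same interval $|P^{(1)}|\le\sqrt2\,(i+1)^{-1/2}P^{(2)}$. We claim that there is $K$ such that
\begin{equation}\label{cone}
|\gamma^{(1)}(r)-\gamma^{(1)}(r_j)|\le Kj^{-1/2}|\gamma^{(2)}(r)-\gamma^{(2)}(r_j)|,\qquad0<r\le1,\ j\ge1 .
\end{equation}
Let $j'=\lfloor j/2\rfloor$. For $r\le r_{j'}$, the bound on $P^{(1)}$ gives \eqref{cone} with $K=2$. For $r>r_{j'}$ we use $a<1/2$ to get
\[
|\gamma^{(1)}(r)-\gamma^{(1)}(r_{j'})|\le C\sum_{i<j'}2^{i(N-2)}(i+1)^{-a-1/2}\le C\,2^{j'(N-2)}j^{1/2-a},
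\]
whereas
\[
\gamma^{(2)}(r_j)-\gamma^{(2)}(r_{j'})\ge c\,2^{j'(N-2)}j^{1-a}.
\]
Together with the case $r=r_{j'}$, this proves \eqref{cone}. The same increments give
\begin{equation}\label{far}
\rho_j:=j^{-1/2}\gamma^{(2)}(r_j)\ge c\max\big\{j^{1/2-a},\,j^{-1}2^{j(N-2)}\big\}.
\end{equation}
In particular, $\rho_j\to\infty$.

{\bf Step 2}. \emph{The function $W$.} For a constant $\Lambda>0$ put $b_0=0$ and
\[
b_j=\Big(-\sigma_j^{(1)},\,\frac{\Lambda j^{-1-a}}{|S_j|}\Big),\qquad d_j=b_j-b_{j-1},\qquad j\ge1 .
\]
The number $|\sigma_j^{(1)}|$ is comparable to $2^{jN}j^{-a-1/2}$. Moreover, $|S_{j-1}|=2^N|S_j|$, and $(j/(j-1))^{1+a}\le2^{3/2}<2^N$ for $j\ge2$. Hence, with $c$ and $C$ independent of $\Lambda$,
\[
|d_j^{(1)}|\le C\,2^{jN}j^{-a-1/2},\qquad d_j^{(2)}\ge c\Lambda\,2^{jN}j^{-1-a}.
\]
We fix $\Lambda$ so large that $d_j^{(2)}\ge2Kj^{-1/2}|d_j^{(1)}|$ for all $j\ge1$.

Define the affine functions $l_j(y)=d_j\cdot(y-\gamma(r_j))$. By \eqref{cone},
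\begin{equation}\label{sign}
\frac{l_j(\gamma(r))}{\gamma^{(2)}(r)-\gamma^{(2)}(r_j)}\ge\frac12d_j^{(2)},\qquad0<r\le1,\ r\ne r_j .
\end{equation}
Thus $l_j(u)>0$ in $B_j\setminus\{0\}$ and $l_j(u)\le0$ outside $B_j$. Taking $r=1$ in \eqref{sign} and using $|d_j|\le Cj^{1/2}d_j^{(2)}$, we also find that
\begin{equation}\label{loc}
l_j(y)\le0\quad\text{for }|y|\le c\rho_j .
\end{equation}

Let $Z_j\subset S_j$ be the spherical shell adjacent to $\partial B_j$ with $|Z_j|=2^{-j}|S_j|$. By \eqref{sign}, there is $\varepsilon_j>0$ such that $l_j(u)\ge\varepsilon_j$ in $B_j\setminus(Z_j\cup\{0\})$. Choose a convex $\varphi_j\in C^\infty(\BR)$ with $\varphi_j=0$ on $(-\infty,0]$ and $\varphi_j'=1$ on $[\varepsilon_j,\infty)$, and set
\[
W=\sum_{j\ge1}\varphi_j\circ l_j,\qquad g=\nabla W=\sum_{j\ge1}\varphi_j'(l_j)\,d_j .
\]
By \eqref{far} and \eqref{loc}, the sum is locally finite and vanishes near the origin. So $W$ is smooth and convex, and $g$ satisfies \eqref{mon}.

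Let $N\ge3$. If the $j$-th term of $g(y)$ is non-zero, then $|y|\ge cj^{-1}2^{j(N-2)}$. Since $|d_j|\le C2^{jN}$, assertion (3) follows.

{\bf Step 3}. \emph{The datum.} By construction, $g(u)=0$ outside $B_1$. For $j\ge1$ we have $g(u)=b_j$ in $S_j\setminus Z_j$, and in $Z_j$ the values of $g(u)$ lie on the segment $[b_{j-1},b_j]$.

Define $f=-\Delta u+g(u)$ a.e.\ in $\Omega\setminus\{0\}$. It is bounded outside $B_1$. In $S_j\setminus Z_j$ the first component of $f=\sigma_j+b_j$ vanishes, and so $|f|\le C2^{jN}j^{-1-a}$ there. In $Z_j$ we have $|f|\le C2^{jN}$. Therefore, for $0\le\alpha<a$,
\[
\int_\Omega|f|\log^\alpha(e+|f|)\,dx\le C+C\sum_{j\ge1}j^\alpha\big(j^{-1-a}+2^{-j}\big)<\infty .
\]

On the other hand, $|g(u)|\ge c\,2^{jN}j^{-a-1/2}$ on a set of measure at least $|S_j|/2$. Hence
\[
t\,|g(u)|^*(t)\ge c\,j^{-a-1/2}\quad\text{for }|S_{j+1}|/2<t<|S_j|/2 .
\]
It follows that
\begin{equation}\label{div}
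\|g(u)\|_{L^{1,r}}^r\ge c\sum_{j\ge1}j^{-r(a+1/2)}=\infty,\qquad1\le r\le\frac2{1+2a}.
\end{equation}
In particular, $g(u)\notin L^1$.

{\bf Step 4}. \emph{Identification of the limit solution.} For $n\ge1$ let $u_n(x)=\gamma(\max\{|x|,r_n\})$. This is a Lipschitz function with compact support in $\Omega$. Since $g(\gamma(r_n))=b_{n-1}$, it is the solution to \eqref{sys} with the datum
\[
\mu_n=\big(f\mathbf 1_{\Omega\setminus B_n}+b_{n-1}\mathbf 1_{B_n}\big)\,dx+P_n\nu_n,
\]
where $\nu_n$ is the normalized surface measure on $\partial B_n$. We have
\[
\|\mu_n-\mu\|\le\int_{B_n}|f|\,dx+|b_{n-1}|\,|B_n|+|P_n|\to0 .
\]
By Proposition \ref{kato}, $(u_n)$ converges in $L^1$, and its pointwise limit is $u$. So $u$ is the limit solution, and \eqref{div} proves (2). A solution to \eqref{sys} would have to coincide with $u$, which is impossible because $g(u)\notin L^1$. This proves (1).
\end{proof}

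\begin{corollary}\label{cor}
For $A$ and $g$ as in Theorem \ref{T4}, the set $\GG(g)$ does not contain $L^1$ and is not closed in $\MM$. There is no metric projection of $\MM$ onto $\GG(g)$, and \eqref{BS} fails even with an arbitrary constant on the right-hand side.
\end{corollary}

\begin{proof}
The measure $f\,dx$ is at distance zero from $\GG(g)$ and does not belong to it. This gives the first three assertions. For the last one, note that the norms $\|\mu_n\|$ are bounded, while $\|g(u_n)\|_{L^1}\to\infty$ by Fatou's lemma.
\end{proof}

\end{document}
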